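# Deterministic Communication with Uncertain Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

Haramaty and Sudan asked whether shared randomness is needed for compression when the sender and the receiver hold priors that are close but not equal. We answer the corresponding question for the two-party communication complexity of every partial function. By Yao's minimax principle, deterministic players with a common prior are as powerful as players with public coins. We show that if the priors may differ by any positive amount, however small, then deterministic players are exactly as powerful as players with private coins, up to a constant factor in communication. The proof uses Brouwer's fixed point theorem.

As a consequence we determine the cost of deterministic compression with uncertain priors when the receiver has side information. For $N$ messages and conditional entropy at most 1, it is $\Theta(\log\log N)$ bits, against $O(1)$ bits with a common prior or with shared randomness. Without side information, we show that an overhead of order $\log\log N$ is necessary and sufficient for schemes in which the players end up with a common dictionary, even one that depends on their priors. We do not settle the case of unrestricted schemes without side information.

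## 1 Introduction

We begin with a version of Orlitsky's league problem [16]. A league has $N$ teams. Bob hears which two teams have just played, and Alice hears only the name of the winner. How many bits must she send so that he learns who won, if they may get one game in a hundred wrong?

Suppose they share statistics on how likely each game and outcome is. Then seven bits are enough. For any distribution on games, the teams can be colored with 100 colors so that the two teams have the same color with probability at most $1/100$. Both players compute the first such coloring, and Alice sends the color of the winner.

Now suppose their statistics were compiled separately and agree only to a thousand significant digits. They may then compute different colorings. One might expect a more careful rule to repair this at little cost. We show that no rule does. The players need $\log\log N-O(1)$ bits, even if they interact, and this is what they would need if Bob had no statistics at all.

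Compression between players with different priors was introduced by Juba, Kalai, Khanna and Sudan [12]. Alice draws a message from her prior $P$, and Bob's prior $Q$ is within a factor $2^\Delta$ of $P$ on every message. Given a shared random dictionary, $H(P)+2\Delta+O(1)$ bits suffice on average. Haramaty and Sudan [11] asked whether the randomness can be removed. They gave a deterministic scheme of length $O(H(P)+\Delta+\log\log N)$, and a second scheme that errs with small probability and has length exponential in $H(P)$ and $\Delta\log^*N$. They left open whether any dependence on $N$ is necessary. They also pointed out that the dictionaries of natural languages are probably not independent of the beliefs of their speakers.

The lower bounds of [11], and the stronger ones of Golowich [10], apply to schemes that inspect only a limited part of the prior. Braverman and Juba [3] studied the dependence on $\Delta$, and Canonne, Guruswami, Meka and Sudan [5] showed that imperfectly shared randomness suffices. Ghazi, Komargodski, Kothari and Sudan [9] studied general protocols in which the uncertainty concerns the function to be computed. Here the function is known and the input distribution is uncertain.

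We prove lower bounds that allow the players to use their priors in any way and that hold for every $\Delta>0$. They show that the $\log\log N$ term of Haramaty and Sudan is the right one when the receiver has side information, as in Slepian–Wolf coding [18]. They show the same without side information if the players are to agree on a dictionary. Our methods fall short of the original question in its unrestricted form, for a reason explained in Section 1.2.

### 1.1 Formal definitions and main results

Logarithms are to base 2. For a finite set $\Omega$, let $\mathcal P(\Omega)$ be the set of distributions on $\Omega$. Two distributions are *$\Delta$-close* if
$$2^{-\Delta}Q(\omega)\le P(\omega)\le 2^{\Delta}Q(\omega)\quad\text{for all }\omega\in\Omega .$$
We write $\delta(P,Q)$ for the least such $\Delta$. Throughout, $U$ is a set of $N$ messages, and asymptotic statements are for large $N$.

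**Definition 1.1 (Scheme with side information).** Let $Y$ be a finite set. A *$(\Delta,\epsilon)$-scheme* is a pair of maps
$$E:\mathcal P(U\times Y)\times U\to\{0,1\}^*,\qquad D:\mathcal P(U\times Y)\times Y\times\{0,1\}^*\to U$$
such that for all $\Delta$-close $P$ and $Q$,
$$\Pr_{(x,y)\sim P}\big[D(Q,y,E(P,x))\ne x\big]\le\epsilon .$$
Its *length* on $P$ is the expected value of $|E(P,x)|$.

The setting of [11] is the case $|Y|=1$. We write $H_P(x\mid y)$ for the conditional entropy of the message given the side information.

**Theorem 1.2.** *Fix $\epsilon\in(0,1/2)$. The following hold with constants depending only on $\epsilon$.*

1. *Let $Y$ be the set of two-element subsets of $U$. For every $\Delta>0$, every $(\Delta,\epsilon)$-scheme has length $\Omega(\log\log N)$ on some prior with $H_P(x\mid y)\le1$.*
2. *For every $Y$ and $\Delta\ge0$, there is a $(\Delta,\epsilon)$-scheme of length $\log\log N+O(H_P(x\mid y)+\Delta+1)$. The term $\log\log N$ can be dropped if $\Delta=0$ or if the players share randomness.*

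The lower bound is an instance of a general principle, which we state next.

A *problem* is a function $f:\Omega\to Z$, where $\Omega\subseteq X\times Y$ and all sets are finite. A *protocol tree* of cost $c$ is a complete binary tree of depth $c$ whose internal nodes are each assigned to Alice or to Bob. It is *one-way* if they are all assigned to Alice. A *strategy* for Alice gives a bit for each $x\in X$ and each of her nodes. A strategy for Bob does the same for each $y\in Y$ and each of his nodes, and also gives an output for each $y$ and each leaf.

Let $R^{\rm priv}_\epsilon(f)$ be the least cost of a tree with independent random strategies that err with probability at most $\epsilon$ on every input in $\Omega$. Define $R^{\rm pub}_\epsilon(f)$ in the same way, with jointly distributed strategies. (Letting the tree itself depend on the public coins changes this by at most a factor of two.)

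**Definition 1.3 (Uncertain complexity).** $D^\Delta_\epsilon(f)$ is the least cost of a tree for which there are deterministic strategies $\alpha_P$ for Alice and $\beta_Q$ for Bob, indexed by $P,Q\in\mathcal P(\Omega)$, with the following property. Whenever $P$ and $Q$ are $\Delta$-close, the pair $(\alpha_P,\beta_Q)$ errs with probability at most $\epsilon$ on an input drawn from $P$.

Yao's principle [20] says that $D^0_\epsilon(f)=R^{\rm pub}_\epsilon(f)$. Our main theorem determines the uncertain complexity for all other values of $\Delta$.

**Theorem 1.4.** *Let $f$ be a problem, let $\epsilon,\eta\in(0,1/2)$, and let $c=R^{\rm priv}_\epsilon(f)$. For every $\Delta>0$,*
$$c\le D^\Delta_\epsilon(f)\qquad\text{and}\qquad D^\Delta_{\epsilon+\eta}(f)\le 2c+O\big(\log(1/\eta)+\log\log(c+4)\big).$$
*In particular, $D^\Delta_{1/3}(f)+1=\Theta(R^{\rm priv}_{1/3}(f)+1)$ with absolute constants. If all trees are required to be one-way, the first inequality still holds, and the second can be replaced by $D^\Delta_{2\epsilon}(f)\le c$.*

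In the upper bounds Bob ignores his prior. So, up to a constant factor, an almost perfect prior is worth no more to him than none. The lower bound also holds if the uncertain players have private coins. It follows that uncertain players who share $r$ random bits must communicate at least $R^{\rm priv}_\epsilon(f)-r$ bits, since Alice could have drawn the $r$ bits herself and sent them.

For compression we can make the bounds tight up to an additive constant. In the problem $\mathrm{List}_{N,K}$, Alice has $x\in U$, Bob has a set $S\ni x$ of size $K$, and Bob must output $x$. Every prior for this problem has conditional entropy at most $\log K$. The league problem is the case $K=2$.

**Theorem 1.5.** *Fix $\epsilon\in(0,1/2)$ and let $2\le K\le N/2$. Then $D^0_\epsilon(\mathrm{List}_{N,K})=\log K\pm O(1)$, while for every $\Delta>0$,*
$$D^\Delta_\epsilon(\mathrm{List}_{N,K})=\log K+\log\log(N/K)\pm O(1).$$
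*The constants depend only on $\epsilon$, and the upper bounds use one-way trees.*

With three players the price of uncertainty can be polynomial in the length of the input.

**Theorem 1.6.** *Alice and Bob hold $n$-bit strings. Each sends one message to a referee, who must decide whether the strings are equal. All three are deterministic, and they may err with probability $1/3$ under Alice's prior. If they have the same prior, $O(1)$ bits suffice. If their priors are only known to be pairwise $\Delta$-close, for any $\Delta>0$, then $\Omega(\sqrt n)$ bits are needed.*

Finally we return to compression without side information. A *dictionary* is a sequence $h=(h^0,h^1,\dots)$ of functions $h^\lambda:U\to\{0,1\}^\lambda$. The scheme of [12] takes its dictionary from the shared randomness. We allow the dictionary to depend on Alice's prior in any way, provided Bob can identify it using his own.

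**Definition 1.7 (Dictionary scheme).** A *dictionary scheme* for distance $\Delta$ with $r$ shared random bits assigns a header $a(P,\rho)\in\{0,1\}^*$ and a dictionary $h_{P,\rho}$ to every $P\in\mathcal P(U)$ and $\rho\in\{0,1\}^r$. To send $m$, Alice transmits the header and a *payload* $h^\lambda_{P,\rho}(m)$, where she chooses $\lambda$. Whenever $Q$ is $\Delta$-close to $P$:

1. Bob recovers $h_{P,\rho}$ from $Q$, $\rho$ and the header.
2. Bob recovers $m$, without error, from these and the payload.

The length on $P$ is the expected value of $|a(P,\rho)|+\lambda$, for $m\sim P$ and uniform $\rho$.

**Theorem 1.8.** *For every $\Delta>0$, every dictionary scheme with $r$ shared random bits has length at least*
$$H(P)+\log\log N-r-O(\log\log\log N)$$
*on some prior with $H(P)\le\log\log N+2$. Conversely, there is a dictionary scheme with $r=0$ and length $H(P)+O(\Delta+\log\log N)$ on every prior.*

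So any dictionary scheme with the performance of [12] needs $(1-o(1))\log\log N$ shared random bits, and adapting the dictionary to the priors does not help.

### 1.2 Techniques: Fixed Points

The difficulty in proving these lower bounds is that every single prior is easy. If we build a prior to defeat one pair of strategies, the players see it and switch to another pair. We therefore look for a prior that defeats the strategies used on that same prior.

To find one, we average each player's strategy over a small neighborhood of the prior. This gives a randomized strategy that depends continuously on the prior. Correctness is guaranteed for every pair of close priors, so the players may sample from the neighborhood *independently*. This is the only use of $\Delta>0$, and it is where private coins come from. We then map each prior to a distribution concentrated on the worst inputs for the averaged strategies. At a fixed point of this map, the average error is essentially the worst-case error.

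The argument works for any number of players. In the following lemma, $L$ is extended multilinearly to distributions on its arguments.

**Lemma 1.9.** *Let $\Sigma_1,\dots,\Sigma_k,\Omega$ be nonempty finite sets, let $L:\Sigma_1\times\dots\times\Sigma_k\times\Omega\to[0,1]$, and let $\Delta>0$. Suppose there are maps $s_i:\mathcal P(\Omega)\to\mathcal P(\Sigma_i)$ such that*
$$L(s_1(P_1),\dots,s_k(P_k),P_1)\le\epsilon$$
*whenever $P_1,\dots,P_k$ are pairwise $\Delta$-close. Then there are $\pi_i\in\mathcal P(\Sigma_i)$ with $L(\pi_1,\dots,\pi_k,\omega)\le\epsilon$ for every $\omega\in\Omega$.*

No continuity or measurability is assumed of the maps $s_i$.

The fixed point is a mixture of many hard instances. With side information this is harmless, because the mixture still has small conditional entropy. Without side information the mixture may have large entropy, which entitles Alice to long encodings. This is why the lemma does not settle the question of [11]. For Theorem 1.8 we use a different map, whose values are mixtures of only a few instances. Agreement on the dictionary is what makes that possible.

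**Related ideas.** The conclusion of Lemma 1.9 concerns the team-maxmin value of von Stengel and Koller [19]. That almost common knowledge can behave very differently from common knowledge is familiar from Rubinstein's electronic mail game [17]. Topological lower bounds for algorithms whose outputs must be stable appear in work on replicable learning [6, 7], and the proof of Theorem 1.8 is close to these in spirit. Our upper bounds adapt standard tools: Newman's sampling argument [14], the hashing scheme of [11], and lossless expanders as used in [4] (see also [21] for Slepian–Wolf coding).

**Organization of this paper.** Section 2 proves Lemma 1.9 and Theorems 1.4 and 1.6. Section 3 proves the results on compression.

## 2 Uncertain Protocols

Section 2.1 records two standard facts. Section 2.2 proves the lower bound in Theorem 1.4, and Section 2.3 proves the upper bounds.

### 2.1 Preliminaries

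Let $u$ be the uniform distribution on $\Omega$. For $\gamma\in(0,1)$, let
$$\mathcal P_\gamma=\{(1-\gamma)\mu+\gamma u:\ \mu\in\mathcal P(\Omega)\}.$$
This set is compact and convex. On it, $\delta(P,Q)=\max_\omega|\log P(\omega)-\log Q(\omega)|$ is a metric that induces the usual topology.

**Proposition 2.1.** *For every continuous $\Phi:\mathcal P_\gamma\to\mathcal P(\Omega)$ there is $P\in\mathcal P_\gamma$ with $P=(1-\gamma)\Phi(P)+\gamma u$.*

*Proof.* Brouwer's theorem states that a continuous map from a nonempty compact convex subset of Euclidean space to itself has a fixed point. Apply it to $P\mapsto(1-\gamma)\Phi(P)+\gamma u$. ∎

**Proposition 2.2.** *Fix a tree and independent random strategies. For all $(x,y)\in X\times Y$, the run reaches a node $v$ with probability $a_x(v)b_y(v)$, where $a_x(v),b_y(v)\in[0,1]$. Conditioned on reaching $v$, the distribution of the next bit, or of the output if $v$ is a leaf, depends only on $v$ and on the input of the player who produces it.*

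*Proof.* The run reaches $v$ exactly when Alice's strategy on $x$ follows the path to $v$ at her nodes and Bob's strategy on $y$ follows it at his. Each event concerns only one player's strategy, and the strategies are independent. ∎

### 2.2 Lower Bound on Uncertain Complexity

*Proof of Lemma 1.9.* Fix $0<\gamma<\min\{1,\Delta/2\}$. We first replace the maps $s_i$ by continuous ones.

**Claim 2.3.** *There are continuous maps $\pi_i:\mathcal P_\gamma\to\mathcal P(\Sigma_i)$ such that $L(\pi_1(P),\dots,\pi_k(P),P)\le2^\gamma\epsilon$ for all $P\in\mathcal P_\gamma$.*

*Proof.* By compactness there are $R_1,\dots,R_t\in\mathcal P_\gamma$ whose open $\delta$-balls of radius $\gamma$ cover $\mathcal P_\gamma$. Define
$$w_j(P)=\frac{\max\{0,\gamma-\delta(P,R_j)\}}{\sum_{j'}\max\{0,\gamma-\delta(P,R_{j'})\}},\qquad \pi_i(P)=\sum_j w_j(P)\,s_i(R_j).$$
The denominator is positive, so these maps are continuous. By multilinearity,
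$$L(\pi_1(P),\dots,\pi_k(P),P)=\sum_{j_1,\dots,j_k}w_{j_1}(P)\cdots w_{j_k}(P)\;L(s_1(R_{j_1}),\dots,s_k(R_{j_k}),P).$$

Consider a term with nonzero weight. Each $R_{j_i}$ is within distance $\gamma$ of $P$, so these priors are pairwise $\Delta$-close. The hypothesis therefore bounds the loss under $R_{j_1}$ by $\epsilon$. Since $P\le2^\gamma R_{j_1}$ pointwise and $L\ge0$, the loss under $P$ is at most $2^\gamma\epsilon$. The weights sum to 1, and the claim follows. ∎

Write $g_P(\omega)=L(\pi_1(P),\dots,\pi_k(P),\omega)$. This is continuous in $P$.

**Claim 2.4.** *There is $P\in\mathcal P_\gamma$ such that*
$$\mathbf E_{\omega\sim P}[g_P(\omega)]\ \ge\ (1-\gamma)\Big(\max_\omega g_P(\omega)-\gamma\ln|\Omega|\Big).$$

*Proof.* Let
$$\Phi(P)(\omega)=\frac{e^{g_P(\omega)/\gamma}}{Z_P},\qquad Z_P=\sum_{\omega}e^{g_P(\omega)/\gamma}.$$
Then $g_P(\omega)=\gamma\ln Z_P-\gamma\ln(1/\Phi(P)(\omega))$. We have $\gamma\ln Z_P\ge\max g_P$, and the entropy of $\Phi(P)$ is at most $\ln|\Omega|$ nats. Hence
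$$\mathbf E_{\omega\sim\Phi(P)}[g_P(\omega)]\ge\max g_P-\gamma\ln|\Omega| .$$
The map $\Phi$ is continuous, so Proposition 2.1 gives a prior with $P=(1-\gamma)\Phi(P)+\gamma u$. Since $g_P\ge0$, this prior satisfies the claim. ∎

For the prior of Claim 2.4, the two claims together give
$$\max_\omega L(\pi_1(P),\dots,\pi_k(P),\omega)\le\frac{2^\gamma\epsilon}{1-\gamma}+\gamma\ln|\Omega| .$$
The right side tends to $\epsilon$ as $\gamma\to0$. The left side is a continuous function of the $k$ distributions, which range over a compact set. A limit point proves the lemma. ∎

To obtain $R^{\rm priv}_\epsilon(f)\le D^\Delta_\epsilon(f)$, fix the tree of an uncertain protocol. Let $\Sigma_1$ and $\Sigma_2$ be the sets of strategies of the two players, and let $L$ indicate an error. Lemma 1.9 gives independent random strategies on the same tree with error at most $\epsilon$ on every input. As the tree is unchanged, this also covers the one-way case. As the lemma allows $s_i(P)$ to be random, it covers uncertain players with private coins.

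The same conclusion holds if each player learns $P$ from a fixed number of samples, drawn independently of the other player's. The distribution of each strategy is then a polynomial in $P$, and Claim 2.4 applies directly.

*Proof of Theorem 1.6.* With a common prior, consider sending the inner products modulo 2 of each string with two random vectors. This errs with probability at most $1/4$ on every input. So some choice of vectors has error at most $1/4$ under the prior, and all three players use the first such choice.

With close priors, Lemma 1.9 for $k=3$ gives a protocol of the same cost in which the three players use only private coins and err with probability at most $1/3$ on every input. Every such simultaneous-message protocol for equality of $n$-bit strings has cost $\Omega(\sqrt n)$, by the theorem of Newman and Szegedy [15] and Babai and Kimmel [2]. ∎

### 2.3 Upper Bound on Uncertain Complexity

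The plan is to let Alice choose the coins of both players from a fixed list and announce her choice. Newman's argument [14] gives a list whose size depends on the number of inputs. We need one whose size depends only on $c$ and $\eta$.

**Lemma 2.5.** *Suppose $f$ has a private-coin protocol of cost $c$ and error $\epsilon$. Then there is a list of $t=O(2^c\eta^{-2}\log((c+2)/\eta))$ pairs of deterministic strategies on the same tree such that, on every input in $\Omega$, at most an $\epsilon+\eta$ fraction of the pairs err.*

*Proof.* Let $g=\lceil2(c+1)/\eta\rceil$. A *seed* is a vector $\theta\in\{1,\dots,g\}^{c+1}$. Using Proposition 2.2, we turn each seed into a pair of deterministic strategies as follows.

- Suppose the owner of a node at depth $i$ would send 1 with conditional probability $p$. The owner now sends 1 exactly when $\theta_{i+1}\le gp$.
- At a leaf, Bob divides $(0,1]$ into half-open intervals, one for each output, with lengths equal to the conditional output probabilities. He gives the output whose interval contains $\theta_{c+1}/g$.

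Conditional probabilities at nodes reached with probability zero are chosen arbitrarily.

Under a uniformly random seed, the probability of each bit changes by at most $1/g$. At each leaf, so does the probability of the correct output. The error on each input is therefore at most $\epsilon+(c+1)/g\le\epsilon+\eta/2$.

For a given input, the set of seeds that cause an error is determined by fewer than $3\cdot2^c$ integers in $\{0,\dots,g\}$. These are $\lfloor gp\rfloor$ at each internal node, and the two rounded endpoints of the correct interval at each leaf. So at most $(g+1)^{3\cdot2^c}$ different error sets occur.

Draw $t=\lceil7\cdot2^c\eta^{-2}\ln(g+1)\rceil$ independent seeds. By Hoeffding's inequality, a given error set contains more than an $\epsilon+\eta$ fraction of them with probability at most $e^{-t\eta^2/2}$. The union bound over all error sets is less than 1. ∎

We can now finish the proof of Theorem 1.4. Given $P$, some pair on the list has error at most $\epsilon+\eta$ under $P$. Alice sends its index, and the players run that pair. The cost is $c+\lceil\log t\rceil$, as claimed.

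For the statement about error $1/3$, first run the private-coin protocol three times and let Bob take the most frequent output. This reduces the error to at most $7/27$, and we take $\eta=1/20$.

In the one-way case, let Bob give his most likely output for each pair $(y,\text{leaf})$. If this output is wrong, his original output was wrong with conditional probability at least $1/2$. So the error on each input at most doubles. Bob is now deterministic, and Alice fixes her coins to minimize the error under $P$. ∎

## 3 Uncertain Compression

Section 3.1 provides the hash functions for all our schemes. Sections 3.2 and 3.3 prove Theorems 1.2 and 1.5, and Section 3.4 proves Theorem 1.8.

### 3.1 Nearly injective hash families

The following is the usual probabilistic construction of a lossless expander.

**Lemma 3.1.** *Let $\epsilon\in(0,1)$ and $1\le K\le N$. Let $M\ge2eK/\epsilon$ and $d\ge\epsilon^{-1}\log(4eN/K)$ be integers. Then there are $h_1,\dots,h_d:U\to\{1,\dots,M\}$ such that*
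$$\sum_{j=1}^d|h_j(S)|\ge(1-\epsilon)d|S|\quad\text{for all }S\subseteq U\text{ with }|S|\le K .$$

*Proof.* Choose the functions uniformly at random. Fix $S$ of size $k\ge1$ and reveal the $dk$ values $h_j(x)$, $x\in S$, one at a time. Each repeats an earlier value of the same function with conditional probability at most $k/M$. The inequality fails only if there are at least $t=\lceil\epsilon dk\rceil$ repeats. This has probability at most
$$\binom{dk}{t}\Big(\frac kM\Big)^t\le\Big(\frac{ek}{\epsilon M}\Big)^t\le\Big(\frac{k}{2K}\Big)^{\epsilon dk}\le\Big(\frac{k}{4eN}\Big)^k .$$
The last step uses $\epsilon d\ge1$ and $2^{-\epsilon d}\le K/(4eN)$. There are at most $(eN/k)^k$ sets of size $k$, and $\sum_{k\ge1}4^{-k}<1$. ∎

### 3.2 Schemes for compression with side information

We first prove Part (2) of Theorem 1.2. Given $P$, let
$$b=\lceil2H_P(x\mid y)/\epsilon\rceil+1,\qquad \epsilon'=\epsilon\,2^{-b-2\Delta}/4 .$$
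Take the family of Lemma 3.1 with $K=2$, parameter $\epsilon'$, and $d$ and $M$ as small as possible. Any two messages collide under at most a $2\epsilon'$ fraction of its members.

Call $(x,y)$ *bad for $j$* if $h_j(x')=h_j(x)$ for some $x'\ne x$ with $P(x',y)\ge2^{-2\Delta}P(x,y)$.

**Encoding:** Alice chooses the first $j$ that minimizes the probability of a bad pair under $P$. She sends $b$ in a self-delimiting form, followed by $j$ and $h_j(x)$.

**Decoding:** Among the messages with the received hash value, Bob outputs one that maximizes $Q(\cdot,y)$.

If Bob outputs $x'\ne x$, then $Q(x',y)\ge Q(x,y)$. Hence $P(x',y)\ge2^{-2\Delta}P(x,y)$, and $(x,y)$ is bad for $j$.

By Markov's inequality, $P(x\mid y)\ge2^{-b}$ with probability at least $1-\epsilon/2$. For such a pair there are at most $2^{b+2\Delta}$ candidates $x'$, so the pair is bad for at most an $\epsilon/2$ fraction of the indices. Alice's index therefore has error at most $\epsilon$.

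The length is
$$O(\log(b+1))+\lceil\log d\rceil+\lceil\log M\rceil=\log\log N+O\big(b+\Delta+\log(1/\epsilon)\big).$$
Only the index $j$ contributes the term $\log\log N$. If $\Delta=0$, Bob can compute $j$ himself. With shared randomness, the players can choose $j$ at random. ∎

For $\mathrm{List}_{N,K}$ a better decoder gives the sharp bound.

**Lemma 3.2.** *For every $\Delta$, one-way trees achieve*
$$D^\Delta_\epsilon(\mathrm{List}_{N,K})\le\log K+\log\log(N/K)+O(\log(1/\epsilon)).$$

*Proof.* Take the family of Lemma 3.1 with parameter $\epsilon/2$ and with $d$ and $M$ as small as possible. Let $\Gamma(x)=\{(j,h_j(x)):1\le j\le d\}$.

For every set $S$ of size $K$ and every $S'\subseteq S$, the union of the sets $\Gamma(x)$ over $x\in S'$ has size at least $(1-\epsilon/2)d|S'|$. By Hall's theorem there are pairwise disjoint sets $W_{S,x}\subseteq\Gamma(x)$, $x\in S$, each of size $\lfloor(1-\epsilon/2)d\rfloor\ge(1-\epsilon)d$.

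Alice sends $(j,h_j(x))$. Bob outputs the $x'\in S$ whose set $W_{S,x'}$ contains this pair, if there is one. On every input he is correct for at least a $1-\epsilon$ fraction of the indices $j$. So Alice can choose $j$ with error at most $\epsilon$ under $P$. The cost is $\lceil\log(dM)\rceil$. ∎

When $\Delta=0$, the players can agree on a hash function with $\lceil K/\epsilon\rceil$ values that has error at most $\epsilon$ under their prior. A random function has this error on average. This gives the other upper bound in Theorem 1.5.

### 3.3 Lower bounds for compression with side information

By Theorem 1.4 it remains to bound the private-coin complexity. We use a volume argument of the kind used for sparse recovery [8].

**Lemma 3.3.** *For fixed $\epsilon\in(0,1/2)$ and $2\le K\le N/2$,*
$$R^{\rm priv}_\epsilon(\mathrm{List}_{N,K})\ge\log K+\log\log(N/K)-O(1).$$

*Proof.* Consider a protocol with $M$ leaves, and let $a_x,b_S\in[0,1]^M$ list the factors from Proposition 2.2 at the leaves.

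For fixed $S$, let $o_S(v,x)$ be the conditional probability that Bob outputs $x$ at the leaf $v$. The success probabilities of the $K$ inputs $(x,S)$ sum to at most $\sum_v\sum_xo_S(v,x)\le M$. Therefore
$$M\ge(1-\epsilon)K. \tag{1}$$

Next, define a seminorm on $\mathbb R^M$ by
$$\|z\|=\max_S\sum_vb_S(v)|z(v)| .$$
The run reaches some leaf on every pair $(x,S)$, so $\|a_x\|=1$. Let $k=\lfloor K/2\rfloor$ and $\beta=1/2-\epsilon$. For a set $T$ of $k$ messages, let $a_T$ be the average of $a_x$ over $x\in T$. Then $\|a_T\|\le1$.

**Claim 3.4.** *If $|T\cap T'|\le\beta k$, then $\|a_T-a_{T'}\|\ge2\beta$.*

*Proof.* Give Bob a set $S\supseteq T\cup T'$ of size $K$. If Alice's input is uniform in $T$, his output lies in $T$ with probability at least $1-\epsilon$. If her input is uniform in $T'$, it lies in $T$ with probability at most $\beta+\epsilon$. The difference is at least $\beta$.

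Given the leaf, the output has the same distribution in both experiments. So the two distributions on leaves, $a_Tb_S$ and $a_{T'}b_S$, are at $\ell_1$ distance at least $2\beta$. ∎

Choose $k$ disjoint blocks of $q=\lfloor N/k\rfloor\ge N/K$ messages, and consider the $q^k$ sets with one message from each block. Each of them meets at most $2^kq^{(1-\beta)k}$ of these sets in more than $\beta k$ messages. A greedy choice gives at least $(q^\beta/2)^k$ sets with pairwise intersections of size at most $\beta k$.

By comparing volumes, a $2\beta$-separated subset of the unit ball of a seminorm on $\mathbb R^M$ has at most $(1+1/\beta)^M$ points. Hence
$$M\log(1+1/\beta)\ge k(\beta\log q-1).$$
If $\log q\ge2/\beta$, this gives $M=\Omega(K\log(N/K))$. Otherwise $\log(N/K)<2/\beta$, and (1) gives the same bound. ∎

*Proof of Theorem 1.5.* For $\Delta>0$, combine Theorem 1.4 with Lemmas 3.2 and 3.3. For $\Delta=0$, the upper bound was given above. The lower bound follows as in (1), by taking the prior in which $S$ is fixed and $x$ is uniform in $S$. ∎

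*Proof of Theorem 1.2, Part (1).* Every prior supported on the pairs $(x,S)$ with $x\in S$ and $|S|=2$ has conditional entropy at most 1. Suppose a scheme has length at most $L$ on all such priors, and let $\eta=(1/2-\epsilon)/2$.

Encodings longer than $L/\eta$ occur with probability at most $\eta$. The remaining encodings can be renamed by strings of length exactly $\lfloor L/\eta\rfloor+1$. So
$$D^\Delta_{\epsilon+\eta}(\mathrm{List}_{N,2})\le L/\eta+1 .$$
Since $\epsilon+\eta<1/2$, Theorem 1.5 gives $L=\Omega(\log\log N)$. ∎

### 3.4 The cost of a common dictionary

We now prove Theorem 1.8, starting with the lower bound. Let
$$n=\log N,\qquad \ell=\lceil10\log n\rceil,\qquad d=\lfloor n/(2\ell^2)\rfloor,\qquad s=\lfloor\log d\rfloor-r .$$
Then $s=\log n-r-O(\log\log n)$. Call a header *short* if it has fewer than $s$ bits. There are at most $d$ pairs consisting of a random string and a short header.

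Let $G$ be a set of at most $d$ dictionaries. The values $h^\lambda(m)$ with $h\in G$ and $\lambda<\ell$ make up at most $d\ell^2/2\le n/4$ bits. By the pigeonhole principle there is a set of $2\ell$ messages on which all these values are constant. Fix one such set $T(G)$ for each $G$.

We will find a prior that is concentrated on a few sets $T(G)$, where every $G$ contains all the dictionaries that Alice names with short headers on that very prior. Work in $\mathcal P_\gamma\subseteq\mathcal P(U)$ with $\gamma=1/n$. For $P\in\mathcal P_\gamma$ and $0\le t\le\Delta$, define
$$G_t(P)=\{h_{P',\rho}\ :\ P'\in\mathcal P_\gamma,\ \delta(P,P')\le t,\ a(P',\rho)\text{ is short}\}.$$

A receiver with prior $P$ recovers each member of $G_t(P)$ from a random string and a short header. Hence $|G_t(P)|\le d$. These sets grow with $t$, so $t\mapsto G_t(P)$ is a step function with at most $d$ jumps. Let $\Phi(P)$ be the distribution obtained by choosing $t$ uniformly from $[0,\Delta]$ and then a uniform element of $T(G_t(P))$.

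**Claim 3.5.** *The map $\Phi$ is continuous.*

*Proof.* Let $\delta(P,P')=\eta$ and $\eta\le t\le\Delta-\eta$. By the triangle inequality,
$$G_{t-\eta}(P)\subseteq G_t(P')\subseteq G_{t+\eta}(P).$$
The set $G_t(P)$ lies between the same two sets. So $G_t(P')=G_t(P)$ unless $t$ is within $\eta$ of a jump of $G_\bullet(P)$. Including the two ends of the interval, the exceptional values of $t$ have measure at most $2\eta(d+1)$. The total variation distance between $\Phi(P)$ and $\Phi(P')$ is therefore at most $2\eta(d+1)/\Delta$. ∎

By Proposition 2.1 there is a prior with $P=(1-\gamma)\Phi(P)+\gamma u$. The distribution $\Phi(P)$ is supported on at most $2\ell(d+1)\le n$ messages. So
$$H(P)\le1+\log n+\gamma n=\log n+2 .$$

Fix the random string $\rho$. The header is the same for all messages, and a receiver with prior $P$ decodes correctly. Hence distinct messages have distinct payloads. There are two cases.

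*The header is short.* Then $h_{P,\rho}\in G_t(P)$ for every $t$. Within $T(G_t(P))$, at most one message can have a payload of each length $\lambda<\ell$. So at least half of that set has payloads of length at least $\ell$. The expected payload length is at least
$$(1-\gamma)\ell/2\ge4\log n\ge H(P)+\log n .$$

*The header is not short.* Alon and Orlitsky [1] showed that every injective code $U\to\{0,1\}^*$ has expected length at least $H(P)-\log(H(P)+1)-\log e$. Applying this to the payloads, the total expected length is at least $H(P)+s-O(\log\log n)$.

In both cases the expected length is at least $H(P)+\log n-r-O(\log\log n)$. Averaging over $\rho$ proves the lower bound.

For the upper bound, we reset the parameters. Let
$$n=\lceil\log N\rceil,\qquad \epsilon=2^{-2\Delta}/n^2,\qquad d=\lceil\epsilon^{-1}\log(4eN)\rceil,\qquad K_\lambda=\epsilon2^\lambda/(2e).$$
For each $\lambda<n$ with $K_\lambda\ge1$, take $h^\lambda_1,\dots,h^\lambda_d:U\to\{0,1\}^\lambda$ from Lemma 3.1 with $K=K_\lambda$. Let every $h^n_j$ be injective, and choose the remaining functions arbitrarily. This defines $d$ dictionaries.

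Given $P$, let $S_\lambda=\{m:P(m)\ge1/K_\lambda\}$, so that $|S_\lambda|\le K_\lambda$. Let $\lambda(m)$ be the least $\lambda$ with $K_\lambda\ge2^{2\Delta}/P(m)$, and let $\lambda(m)=\infty$ if $P(m)=0$.

**Encoding:** The header is the index $j$ that minimizes the expected payload length. Alice sends $h_j^{\lambda(m)}(m)$ if $\lambda(m)<n$ and no other element of $S_{\lambda(m)}$ has the same value. Otherwise she sends $h^n_j(m)$.

**Decoding:** Among the messages with the received value, Bob outputs one that maximizes $Q$.

Any $m'$ with $Q(m')\ge Q(m)$ has $P(m')\ge2^{-2\Delta}P(m)$ and so lies in $S_{\lambda(m)}$. Hence Bob is always correct.

To bound the length, choose $j$ at random. At most $2(|S_\lambda|-|h^\lambda_j(S_\lambda)|)$ elements of $S_\lambda$ share their value with another element. The expectation of this bound is at most $2\epsilon K_\lambda$. Every message with $\lambda(m)=\lambda$ lies in $S_\lambda$ and has probability less than $2^{2\Delta+1}/K_\lambda$. So, for each $\lambda<n$, such messages collide with total probability at most $4/n^2$.

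A collision costs at most $n$ bits, so collisions add at most 4 to the expected length. Finally,
$$\lambda(m)\le\log(1/P(m))+O(\Delta+\log n),$$
and the header has $\lceil\log d\rceil=O(\Delta+\log n)$ bits. The total length is $H(P)+O(\Delta+\log\log N)$. ∎

## References

[1] N. Alon and A. Orlitsky. A lower bound on the expected length of one-to-one codes. *IEEE Transactions on Information Theory*, 1994.

[2] L. Babai and P. G. Kimmel. Randomized simultaneous messages: solution of a problem of Yao in communication complexity. *CCC*, 1997.

[3] M. Braverman and B. Juba. The price of uncertain priors in source coding. arXiv:1811.08976.

[4] H. Buhrman, P. B. Miltersen, J. Radhakrishnan and S. Venkatesh. Are bitvectors optimal? *SIAM Journal on Computing*, 2002.

[5] C. L. Canonne, V. Guruswami, R. Meka and M. Sudan. Communication with imperfectly shared randomness. arXiv:1411.3603.

[6] Z. Chase, S. Moran and A. Yehudayoff. Stability and replicability in learning. *FOCS*, 2023.

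[7] P. Dixon, A. Pavan, J. Vander Woude and N. V. Vinodchandran. List and certificate complexities in replicable learning. arXiv:2304.02240.

[8] K. Do Ba, P. Indyk, E. Price and D. P. Woodruff. Lower bounds for sparse recovery. *SODA*, 2010.

[9] B. Ghazi, I. Komargodski, P. Kothari and M. Sudan. Communication with contextual uncertainty. *SODA*, 2016.

[10] N. Golowich. Coloring chains for compression with uncertain priors. arXiv:1707.03132.

[11] E. Haramaty and M. Sudan. Deterministic compression with uncertain priors. arXiv:1211.5718.

[12] B. Juba, A. T. Kalai, S. Khanna and M. Sudan. Compression without a common prior: an information-theoretic justification for ambiguity in language. *ICS*, 2011.

[13] E. Kushilevitz and N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.

[14] I. Newman. Private vs. common random bits in communication complexity. *Information Processing Letters*, 1991.

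[15] I. Newman and M. Szegedy. Public vs. private coin flips in one round communication games. *STOC*, 1996.

[16] A. Orlitsky. Worst-case interactive communication I: two messages are almost optimal. *IEEE Transactions on Information Theory*, 1990.

[17] A. Rubinstein. The electronic mail game: strategic behavior under "almost common knowledge". *American Economic Review*, 1989.

[18] D. Slepian and J. K. Wolf. Noiseless coding of correlated information sources. *IEEE Transactions on Information Theory*, 1973.

[19] B. von Stengel and D. Koller. Team-maxmin equilibria. *Games and Economic Behavior*, 1997.

[20] A. C.-C. Yao. Probabilistic computations: toward a unified measure of complexity. *FOCS*, 1977. For the communication version, see [13, Section 3.4].

[21] M. Zimand. Kolmogorov complexity version of Slepian–Wolf coding. arXiv:1511.03602.
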